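\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{Optimal stability in multidimensional Size Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dm}{D_{match}}
\newcommand{\Dh}{\widehat D_{match}}
\newcommand{\Dc}{D_{curve}}

\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{oss}{Remark}
\newtheorem{cor}{Corollary}

\begin{document}

\maketitle

\begin{abstract}
The matching distance between multidimensional size functions is a lower bound for the natural pseudo-distance. We determine the best distance with this property: it is the length distance induced by the matching distance. This holds in every dimension and for arbitrary continuous measuring functions. The optimal distance can exceed the matching distance by an unbounded factor, even when lines are replaced by all monotone curves, and it is NP-hard to approximate. Our method also proves that, on multiparameter persistence modules, the intrinsic matching distance equals the interleaving distance.
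\end{abstract}

\section*{Introduction}

In Size Theory a shape is a space $X$ with a continuous function $\varphi:X\to\R^k$, and two shapes are compared through the natural pseudo-distance $d$. Since $d$ is an infimum over homeomorphisms, one estimates it from below by comparing size functions. It is then important to know how much of $d$ a distance between size functions can recover. For $k=1$, d'Amico, Frosini and Landi \cite{dAFL} proved that no such distance does better than the matching distance.

For general $k$, Cerri, Frosini and Landi \cite{CFL} restricted size functions to lines of positive slope, defined the multidimensional matching distance $\Dm$, and proved that $\Dm\le d$. They also asked what would happen with other foliations. Their bound was extended to persistent Betti numbers in \cite{CDFFL}, and strengthened to $\Dm\le d_I$ in \cite{La}, where $d_I$ is the interleaving distance. Other ways of comparing the same invariants are the erosion distance \cite{Pa,Pu} and distances computed along monotone paths \cite{SCM}. Lesnick \cite{Le} showed that $d_I$ is the largest stable distance between persistence modules, over prime fields and in positive homological degree. This does not settle the problem for size functions, because $d_I$ is not determined by them.

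Length distances have been studied in several related settings, starting from Reeb graphs \cite{CO}. In one parameter, the intrinsic erosion distance between finite persistence diagrams is the bottleneck distance \cite{AyN}, and the intrinsic bottleneck distance between merge trees is the interleaving distance \cite{BG}. Rectangle-decomposable modules are treated in \cite{AlN}. The result closest to ours is due to Vipond \cite{Vi}: for finitely presented multiparameter modules, the infimum of the $\Dm$-lengths of $d_I$-continuous paths lies between $\frac1{34}d_I$ and $d_I$.

Our main result is that the length distance $\Dh$ induced by $\Dm$ on size functions satisfies
$$\Dm\le\Dh\le d,$$
and that \emph{every} distance between size functions which bounds $d$ from below is at most $\Dh$ (Theorem \ref{main}). No tameness is assumed. The difficulty is that a path of size functions does not come with a path of shapes, nor with any maps between the shapes. We overcome it by turning the path into a finite chain of interleavings, at no additional cost (Proposition \ref{chain}).

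We then measure the improvement. For data with $n$ critical coordinates, $\Dh$ can be of order $n$ times larger than $\Dm$, than the erosion distance, and than the matching distance taken over all monotone curves. For the last two this order is the largest possible (Proposition \ref{upper}). The gain has a price: it is NP-hard to approximate $\Dh$ within a factor $n^{1-\eps}$ (Theorem \ref{gap}). Finally, we extend the optimality theorem to rank invariants over any field, and replace Vipond's constant $\frac1{34}$ by $1$ (Theorem \ref{modules}).\\
\textbf{Outline.} Section \ref{Def} contains the definitions. The reduction to finite chains is carried out in Section \ref{Red}, and optimality is proved in Section \ref{Opt}. Section \ref{Ex} is devoted to the example behind Theorem \ref{gap}, and Section \ref{Links} to the interleaving distance. Some open problems are collected in Section \ref{Concl}.

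\section{Definition of the intrinsic matching distance}\label{Def}

For $x,y\in\R^k$, the relations $x\preceq y$ and $x\prec y$ mean $x_i\le y_i$ and $x_i<y_i$ for all $i$. A real number $r$ also stands for the vector $(r,\dots,r)$. The symbols $\wedge,\vee$ denote componentwise minimum and maximum, and all norms are $\max$-norms. Distances are allowed to be infinite, and to vanish on distinct objects.

A \emph{size pair} $(X,\varphi)$ consists of a non-empty, compact, locally connected Hausdorff space and a continuous map $\varphi:X\to\R^k$. For $x\prec y$, its \emph{size function} $\ell_\varphi(x,y)$ is the number of connected components of $\{\varphi\preceq y\}$ that meet $\{\varphi\preceq x\}$. The \emph{natural pseudo-distance} is $d((X,\varphi),(Y,\psi))=\inf_f\|\varphi-\psi\circ f\|$, over all homeomorphisms $f:X\to Y$.

If $b,l\in\R^k$ and $\min_i l_i=1$, then $(s,t)\mapsto\ell_\varphi(b+sl,b+tl)$ is a $1$-dimensional size function. The distance $\Dm$ is the supremum over $b,l$ of the matching (bottleneck) distances $d_{match}$ between these restrictions. This is the definition in \cite{CFL}, with the weight absorbed in the parameterization.

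\begin{definition}
A distance $D$ between $k$-dimensional size functions is \emph{stable} if $D(\ell_\varphi,\ell_\psi)\le\|\varphi-\psi\|$ for all size pairs $(X,\varphi)$, $(X,\psi)$. Equivalently, $D$ is a lower bound for $d$.
\end{definition}

The distance $\Dm$ is stable \cite[Theorem 2]{CFL}.

\begin{definition}
The \emph{$D$-length} of a path $(\ell_t)_{t\in[0,1]}$ is the supremum of $\sum_iD(\ell_{t_{i-1}},\ell_{t_i})$ over all partitions of $[0,1]$. We write $\widehat D(\ell,\ell')$ for the infimum of the $D$-lengths of the $D$-continuous paths of size functions from $\ell$ to $\ell'$. We call $\Dh$ the \emph{intrinsic matching distance}.
\end{definition}

We shall treat connected components and homology at the same time. A \emph{module} is a functor $M$ from $(\R^k,\preceq)$ either to sets or to vector spaces over a fixed field. The symbol $0$ denotes the empty set or the zero space, and \emph{size} means cardinality or dimension. For $x\preceq y$, the \emph{rank} $\rho_M(x,y)$ is the size of the image of $M(x)\to M(y)$. It is non-decreasing in $x$ and non-increasing in $y$. For $r>0$ we set
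$$M^r(x)=\operatorname{im}\big(M(x-r)\to M(x+r)\big),\quad\text{so that}\quad\rho_{M^r}(x,y)=\rho_M(x-r,y+r).$$
An \emph{$\eps$-interleaving} is a pair of natural maps $M(x)\to N(x+\eps)$, $N(x)\to M(x+\eps)$ whose two composites are structure maps. The infimum of the possible $\eps$ is $d_I(M,N)$.

\begin{definition}
A module $M$ is \emph{determined by $[-R,R]^k$} if $M(x)=0$ unless $x\succeq-R$, and $M(x\wedge R)\to M(x)$ is always an isomorphism. It is \emph{bounded} if this holds for some $R>0$ and $\sup_x\rho_M(x,x+s)<\infty$ for every $s>0$.

It is \emph{finite} over a finite set $\Gamma\subset\R$ if its values have finite size, $M(x)=0$ unless $x\succeq\min\Gamma$, and otherwise $M(\lfloor x\rfloor)\to M(x)$ is an isomorphism. Here $\lfloor x\rfloor$ is the largest point of $\Gamma^k$ below $x$.
\end{definition}

Let $M_\varphi(x)$ be the set of components of $\{\varphi\preceq x\}$. The ranks of $M_\varphi$ at pairs $x\prec y$ give $\ell_\varphi$, and $d_I(M_\varphi,M_\psi)\le\|\varphi-\psi\|$. The module $M_\varphi$ is bounded, since $X$ is covered by finitely many connected open sets on which $\varphi$ oscillates by less than $s$.

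The restrictions of a bounded module to lines have persistence diagrams \cite{CdSGO} (for sets, pass to linear spans). Hence $\Dm$ is defined for all bounded modules. On a line, the rank at $(s,t)$ lies between the numbers of points of the diagram in $\{u<s,v>t\}$ and in $\{u\le s,v\ge t\}$. It follows that
\begin{equation}\label{line}
\Dm(M,N)<\eps\ \Longrightarrow\ \rho_M(x-\eps l,y+\eps l)\le\rho_N(x,y),
\end{equation}
where $x\prec y$ and $l$ is the multiple of $y-x$ with $\min_il_i=1$.

\begin{definition}
The \emph{erosion distance} $d_E(M,N)$ is the infimum of the $\eps>0$ such that, for all $x\prec y$,
$$\rho_M(x-\eps,y+\eps)\le\rho_N(x,y),\qquad\rho_N(x-\eps,y+\eps)\le\rho_M(x,y).$$
The distance $d_1$ is defined in the same way, using only the pairs $y=x+\tau$ with $\tau>0$ real, that is, only lines of slope one.
\end{definition}

We have $d_1\le d_E\le d_I$ and $d_1\le\Dm\le d_I$; the last inequality is proved in \cite{La}. In particular, $d_E$ is stable.

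We also evaluate bounded modules at points with some coordinates equal to $+\infty$, by replacing those coordinates with sufficiently large numbers. The inequalities defining $d_E$ and $d_1$ remain valid at such points, with $\infty+r=\infty$. For $S\subseteq\{1,\dots,k\}$, the point $x^S$ is obtained from $x$ by setting the coordinates in $S$ equal to $+\infty$.

\section{Reduction to a finite chain of interleavings}\label{Red}

We first check that $\Dm$-continuous paths are $d_E$-continuous. This needs an argument, because (\ref{line}) degenerates when the line is almost parallel to a coordinate hyperplane.

\begin{lemma}\label{cont}
Let $M$ be bounded and $\theta>0$. There is $\delta>0$ such that every bounded $N$ with $\Dm(M,N)<\delta$ satisfies $d_E(M,N)\le3\theta$.
\end{lemma}

\begin{proof}
Let $M$ be determined by $[-R,R]^k$, and write $n_M(z,r)=\rho_M(z-r,z+r)$. Set $m=\sup_zn_M(z,\theta)$, $\eta=\theta/(8m+4)$ and $R'=R+3\theta$. Choose $\delta\le\eta$ with $\delta(R+R'+4\theta)\le\theta^2$. Then $d_1(M,N)<\eta$. Fix $x\prec y$.

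If $x\not\succeq-R$, then $\rho_M(x-3\theta,y+3\theta)=0$, and also $\rho_N(x-3\theta,y+3\theta)\le n_N(x,3\theta)\le n_M(x,3\theta-\eta)=0$. So assume $x\succeq-R$, and put $\bar x=x\wedge R'$, $\bar y=y\wedge R'$.

On $[\theta,2\theta]$ the functions $n_M(x,\cdot)$ and $n_M(y,\cdot)$ are non-increasing and at most $m$. Hence both are constant on some $[r-2\eta,r+2\eta]\subseteq[\theta,2\theta]$. For $\bar x\preceq z\preceq x$ we have $n_M(z,\cdot)=n_M(x,\cdot)$ on this interval, and therefore $n_N(z,r')=n_M(x,r)$ whenever $|r'-r|\le\eta$. If $\bar x\preceq z\preceq z'\preceq x$ and $z'\preceq z+\eta$, then
$$n_N(z,r+\eta)\le\rho_N(z-r,z'+r)\le n_N(z,r).$$
Thus the rank of $N^r(z)\to N^r(z')$ equals the size of its source and of its target, so this map is an isomorphism. By composition, $N^r(\bar x)\to N^r(x)$ is an isomorphism. The same holds for $y$, and so $\rho_N(x-r,y+r)=\rho_N(\bar x-r,\bar y+r)$.

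The line through $\bar x-r$ and $\bar y+r$ has a direction $l$ with $\min_il_i=1$ and $l\preceq(R+R'+4\theta)/(2\theta)$, so $\delta l\preceq\theta/2$. Applying (\ref{line}) in both directions gives
$$\rho_M(\bar x-3\theta,\bar y+3\theta)\le\rho_N(x-r,y+r)\le\rho_M(\bar x,\bar y).$$
The bars can be removed by the choice of $R'$. Since $0<r\le3\theta$, both erosion inequalities follow.
\end{proof}

The next lemma is the heart of the proof. It moves every point slightly, to a place where the ranks are locally constant, in a way that is monotone in the point and $1$-Lipschitz along the path. Moving points away from critical values is reminiscent of the merge functors in \cite{Vi}, and our stopping rule resembles the pruning iteration in \cite{Bj}.

\begin{lemma}\label{regular}
Let $(M_t)_{t\in[0,1]}$ be a $d_E$-continuous path of bounded modules, with ranks $\rho_t$. Let $s,R>0$, and put $S(x)=\{i:x_i\ge R\}$. There are $\eta\in(0,s/8]$, $R'\ge R$ and order-preserving maps $\alpha_t:\{x\succeq-R\}\to(\R\cup\{+\infty\})^k$ such that:
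\begin{itemize}
\item[(a)] $x\preceq\alpha_t(x)\preceq(x+s)^{S(x)}$ and $\alpha_t(x)=\alpha_t(x\wedge R')$;
\item[(b)] if $d_1(M_t,M_u)<\eps$, then $\alpha_t(x)\preceq\alpha_u(x+\eps)$;
\item[(c)] if $x\preceq y$, $a=\alpha_t(x)$ and $a'=\alpha_t(y)$, then
$$\rho_t(a-s-\eta,a'+s+\eta)=\rho_t(a-s+\eta,a'+s-\eta).$$
\end{itemize}
\end{lemma}

\begin{proof}
By compactness, the path is covered by finitely many $d_E$-balls of radius $s/8$ with bounded centres. So there is an integer $m$ with $\rho_t(x,x+s/2)\le m$ for all $t,x$.

\emph{Step 1: a monotone counting function.} For a proper subset $S$ of $\{1,\dots,k\}$ and $c\in\R$, define
$$\lambda(x)=c-2\sum_{i\notin S}x_i,\qquad q(x)=x^S+\lambda(x).$$
Both maps reverse the order, and $q(x+\eps)\preceq q(x)-\eps$ for $\eps>0$. Set
$$\kappa_t^{S,c}(x)=\begin{cases}-m&\text{if }\lambda(x)>s/2,\\
\rho_t(x^S-s,q(x))-\rho_t(q(x),x^S+s)&\text{if }|\lambda(x)|\le s/2,\\
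m&\text{if }\lambda(x)<-s/2.\end{cases}$$
This function takes values in $[-m,m]$. In the slab $|\lambda|\le s/2$, the first rank is non-decreasing in $x$ and the second is non-increasing. Hence $\kappa_t^{S,c}$ is order-preserving.

We claim that $d_1(M_t,M_u)<\eps$ implies $\kappa_t^{S,c}(x)\le\kappa_u^{S,c}(x+\eps)$. If $x$ or $x+\eps$ is outside the slab, then the left side is $-m$ or the right side is $m$. Otherwise the claim follows from
\begin{align*}
\rho_t(x^S-s,q(x))&\le\rho_u(x^S-s+\eps,q(x)-\eps)\le\rho_u(x^S+\eps-s,q(x+\eps)),\\
\rho_t(q(x),x^S+s)&\ge\rho_u(q(x)-\eps,x^S+s+\eps)\ge\rho_u(q(x+\eps),x^S+\eps+s),
\end{align*}
in which all pairs lie on lines of slope one.

Choose a finite set $C\subset\R$ with this property: for every $S$, and every $p$ whose coordinates outside $S$ lie in $[-R,R+s]$, some $c\in C$ gives $|\lambda(p)|\le s/4$. Let
$$H_t=\sum_{S}\sum_{c\in C}(\kappa_t^{S,c}+m).$$
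This function is order-preserving, and its values lie in $\{0,\dots,J\}$ with $J$ independent of $t$.

\emph{Step 2: the maps $\alpha_t$.} Put $\eta=s/(8k+2J)$. Let $j_t(x)$ be the least integer $j\ge0$ such that $H_t(x+(2j+2)\eta)\le j$. Then $j_t(x)\le J$. Define
$$p=x+(2j_t(x)+1)\eta,\qquad\alpha_t(x)=p^{S(x)}.$$
The function $j_t$ is order-preserving because $H_t$ is. Likewise, the claim in Step 1 gives $j_t(x)\le j_u(x+\eps)$ when $d_1(M_t,M_u)<\eps$. So $\alpha_t$ is order-preserving and (b) holds.

The inequalities in (a) hold because $(2J+1)\eta\le s$. Take $R'\ge R$ so large that $\lambda(z)<-s/2$ for all $S$ and $c\in C$, whenever $z\succeq-R$ and $z_i\ge R'$ for some $i\notin S$. Then $H_t(x+\tau)=H_t((x\wedge R')+\tau)$ for $\tau\ge0$, which completes (a).

\emph{Step 3: proof of (c).} With $j=j_t(x)$, minimality gives $H_t(p-\eta)\ge j$, while $H_t(p+\eta)\le j$. Hence every summand of $H_t$ has the same value at $p-\eta$ and at $p+\eta$.

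Suppose that $S=S(x)$ is a proper subset, and choose $c\in C$ with $|\lambda(p)|\le s/4$. Since $2k\eta\le s/4$, both points $p\pm\eta$ lie in the slab. So each of the two ranks in $\kappa_t^{S,c}$ has the same value at these two points. Put $a=p^S$ and $q=q(p)$. As $q(p+\eta)\preceq q\preceq q(p-\eta)$, monotonicity of the rank yields
$$\rho_t(a-s-\eta,q)=\rho_t(a-s+\eta,q),\qquad\rho_t(q,a+s-\eta)=\rho_t(q,a+s+\eta),$$
where $a-s/4\preceq q\preceq a+s/4$. If $S(x)=\{1,\dots,k\}$, the same holds trivially with $q=a$.

These ranks are finite. So the first equality says that $M_t(a-s-\eta)$ and $M_t(a-s+\eta)$ have the same image in $M_t(q)$. The second says that the image of $M_t(q)$ in $M_t(a+s-\eta)$ injects into $M_t(a+s+\eta)$. Using the first fact at $a$ and the second at $a'$, we get
$$\rho_t(a-s-\eta,a'+s+\eta)=\rho_t(a-s+\eta,a'+s+\eta)=\rho_t(a-s+\eta,a'+s-\eta).\qedhere$$
\end{proof}

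We can now replace a path by a chain.

\begin{prop}\label{chain}
Let $(M_t)_{t\in[0,1]}$ be a $d_E$-continuous path of bounded modules, of $d_1$-length $L$. For every $s>0$ there are bounded modules $B_0,A_1,B_1,\dots,A_n,B_n$, with values of finite size, such that
$$d_I(M_0,B_0)\le2s,\qquad d_I(M_1,B_n)\le2s,\qquad\sum_{i=1}^nd_I(A_i,B_i)\le L,$$
and $\rho_{A_i}(x,y)=\rho_{B_{i-1}}(x,y)$ for all $i$ and $x\preceq y$. If the path is $d_I$-continuous, we can also require that $A_i\cong B_{i-1}$.
\end{prop}

\begin{proof}
Let $M_0$ and $M_1$ be determined by $[-R,R]^k$, and apply Lemma \ref{regular}. For a bounded module $N$, define
$$P_tN(x)=N^s(\alpha_t(x))\quad\text{if }x\succeq-R,\qquad P_tN(x)=0\quad\text{otherwise}.$$
By (a), $P_tN$ is a bounded module with values of finite size. By uniform continuity, there is a partition $0=t_0<\dots<t_n=1$ with $d_E(M_{t_{i-1}},M_{t_i})<\eta$. Set
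$$B_i=P_{t_i}M_{t_i},\qquad A_i=P_{t_{i-1}}M_{t_i}.$$

By (b), the structure maps of $N^s$ form an $\eps$-interleaving between $P_tN$ and $P_uN$ whenever $d_1(M_t,M_u)<\eps$. Hence $d_I(A_i,B_i)\le d_1(M_{t_{i-1}},M_{t_i})$, and the sum is at most $L$.

Next let $t=t_{i-1}$, $M=M_t$ and $N=M_{t_i}$. For $-R\preceq x\preceq y$, the ranks of $B_{i-1}$ and $A_i$ at $(x,y)$ are $\rho_M(a-s,a'+s)$ and $\rho_N(a-s,a'+s)$, with $a,a'$ as in (c). Both lie between the two sides of the equality in (c), so they coincide.

By (a), there are structure maps $M_0(x)\to B_0(x+s)$ and $B_0(x)\to M_0((x+2s)^{S(x)})\cong M_0(x+2s)$. They give a $2s$-interleaving. The same argument applies to $M_1$ and $B_n$.

Finally, if the path is $d_I$-continuous, choose the partition so that $M$ and $N$ above are $\eps$-interleaved with $\eps<\eta$. For $a=\alpha_t(x)$ we obtain maps
$$M^s(a)\longleftarrow M^s(a-\eps)\longrightarrow N^s(a),$$
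natural in $x$. By (c) with $y=x$, the three objects have the same finite size, and this is also the rank of $M^s(a-\eps)\to M^s(a+\eps)$. The latter map factors through each of the two arrows. So both are isomorphisms, and $A_i\cong B_{i-1}$.
\end{proof}

\section{The best lower bound for the $k$-dimensional natural pseudo-distance}\label{Opt}

In this section modules take values in sets. We need two lemmas in order to pass from interleavings back to size pairs.

A \emph{graded graph} is a finite graph whose vertices and edges have grades in $\R^k$, each edge having grade $\succeq$ those of its endpoints. Assign the grade of each edge to its midpoint, and interpolate linearly on half-edges. This gives a size pair, whose module at $x$ is the set of components of the subgraph with grades $\preceq x$.

Every non-zero module $M$ that is finite over $\Gamma$ comes from a graded graph $G_M$. Its vertices are the pairs $(x,e)$ with $x\in\Gamma^k$ and $e\in M(x)$, of grade $x$. An edge of grade $x'$ joins $(x,e)$ to $(x',e')$ whenever $x\preceq x'$, $x\ne x'$ and $e\mapsto e'$. We denote its size function by $\ell_M$. The following lemma adapts Lesnick's realization of interleavings \cite{Le} to sets.

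\begin{lemma}\label{real}
Two $\eps$-interleaved non-zero finite modules $M,N$ are the modules of two gradings of one graph that differ by at most $\eps$. Hence $D(\ell_M,\ell_N)\le d_I(M,N)$ for every stable $D$.
\end{lemma}

\begin{proof}
Start from $G_M\sqcup G_N$. Join each vertex $(x,e)$, of either graph, to the vertex of the other graph that represents the image of $e$ under the interleaving at $\lfloor x+\eps\rfloor$. In the first grading, keep the grades of $G_M$ and raise those of $G_N$ by $\eps$. Give the new edge issuing from $(x,e)$ the grade $x+2\eps$ if $(x,e)\in G_M$, and $x+\eps$ if $(x,e)\in G_N$. Define the second grading symmetrically. The two gradings differ by $\eps$.

In the first grading, each vertex of $G_N$ is joined to $G_M$ as soon as it appears. Moreover, the structure maps and the interleaving send the vertices of grade $\preceq y$ to $M(y)$, and the interleaving identities show that this map is constant along edges of grade $\preceq y$. So the inclusion of $G_M$ induces an isomorphism of modules. Symmetrically, the second grading gives $N$.
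\end{proof}

\begin{lemma}\label{approx}
For every size pair $(X,\varphi)$ and $h>0$, there is a finite module $N$ with $d_I(M_\varphi,N)\le2h$ and $D(\ell_\varphi,\ell_N)\le2h$ for every stable $D$.
\end{lemma}

\begin{proof}
We construct two functions $\psi,\psi'$ on one space, with $\|\psi-\psi'\|\le2h$, $M_\psi\cong M_\varphi$ and $M_{\psi'}$ finite. Treating the finitely many components separately, we may assume that $X$ is connected.

Cover $X$ by connected open sets $U_1,\dots,U_r$, with points $P_i\in U_i$ such that $u_i=\varphi(P_i)+h$ satisfies $\varphi\preceq u_i\preceq\varphi+2h$ on $U_i$. Let $G$ be the connected graph with vertices $i$ of grade $u_i$, and an edge $ij$ of grade $u_i\vee u_j$ whenever $i\ne j$ and $U_i\cap U_j\ne\emptyset$. By normality, there are continuous functions $\beta_i:X\to[0,1]$, equal to $1$ outside $U_i$ and to $0$ at $P_i$, whose zero sets cover $X$. Take $T>0$ such that $u_i+T\succeq u_j$ and $u_i+T\succeq\varphi$ for all $i,j$. Put $b_i=u_i+T\beta_i$, so that $b_i\succeq\varphi$ on $X$.

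Form $Y$ from $X\sqcup G$ by attaching, for each $i$, a cone with base $X$ and apex $i$. This space is compact, locally connected and Hausdorff. On $G$, let $\psi$ and $\psi'$ be the function given by the grading. On the segment from $P\in X$ to $i$, prescribe the values at $P$ and at the midpoint as
$$\psi:\ \ \varphi(P),\ \ b_i(P);\qquad\qquad\psi':\ \ \varphi(P)+2h,\ \ b_i(P)\vee(\varphi(P)+2h),$$
and interpolate linearly on each half. Then $\|\psi-\psi'\|\le2h$, and both functions increase from the ends of each segment to its midpoint. We claim that, in every sublevel set, the inclusion of $X$ (for $\psi$) and that of $G$ (for $\psi'$) induce bijections on components.

Every point of a sublevel set is joined within it to $X$ or to a vertex. For $\psi$, the vertex $i$ is joined to $P_i$ at level $u_i$. For $\psi'$, a point $P\in X$ is joined at level $\varphi(P)+2h$ to any vertex $i$ with $\beta_i(P)=0$. This proves surjectivity.

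In a compact Hausdorff space, distinct components are separated by clopen sets. So injectivity follows if every continuous $\{0,1\}$-valued function $\chi$ on the sublevel set at $x$ of $X$, respectively of $G$, extends to the sublevel set of $Y$.
\begin{itemize}
\item For $\psi$, give a vertex $i$ with $u_i\preceq x$ the value of $\chi$ on the connected set $U_i$. Adjacent vertices receive the same value.
\item For $\psi'$, give a point $P$ with $\varphi(P)+2h\preceq x$ the value of $\chi$ at any $i$ with $P\in U_i$. These vertices are pairwise joined at level $x$, so the value is well defined and locally constant in $P$.
\end{itemize}
Now extend constantly along half-edges and half-segments. If the midpoint between $P$ and $i$ is in the sublevel set, the two values there agree. This is clear if $P\in U_i$. Otherwise $x\succeq u_i+T$, so the domain of $\chi$ is the whole of $X$ or $G$, and $\chi$ is constant. The claim follows, and we take $N=M_{\psi'}$.
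\end{proof}

We are ready for the main result.

\begin{theorem}\label{main}
For every $k\ge1$, the intrinsic matching distance is the largest stable distance between $k$-dimensional size functions. More precisely:
\begin{itemize}
\item[(i)] for all size pairs $(X,\varphi)$, $(Y,\psi)$ with $X,Y$ homeomorphic,
$$\Dm(\ell_\varphi,\ell_\psi)\le\Dh(\ell_\varphi,\ell_\psi)\le d((X,\varphi),(Y,\psi));$$
\item[(ii)] if $D$ is stable and $(\ell_t)$ is a path of size functions that is continuous for $\Dm$ or for $d_E$, then $D(\ell_0,\ell_1)$ is at most the $d_1$-length of the path. In particular, $D\le\Dh$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The first inequality is the triangle inequality. Given a homeomorphism $f$, the stability of $\Dm$ shows that the size functions of $(1-t)\varphi+t\,\psi\circ f$ form a continuous path of length at most $\|\varphi-\psi\circ f\|$.

(ii) For each $t$, choose any size pair with size function $\ell_t$, and let $M_t$ be its module. By Lemma \ref{cont}, the path is $d_E$-continuous in both cases. Let $L<\infty$ be its $d_1$-length, fix $s>0$, and take the modules given by Proposition \ref{chain}. They are non-zero, being at finite erosion distance from $M_0$.

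For $h>0$, let $A_i'(x)$ and $B_i'(x)$ be the values of $A_i$ and $B_i$ at the largest point of $h\mathbb Z^k$ below $x$. These modules are finite, they are $h$-interleaved with $A_i$ and $B_i$, and $\ell_{A_i'}=\ell_{B_{i-1}'}$. Lemma \ref{real} gives
$$D(\ell_{B_0'},\ell_{B_n'})\le\sum_{i=1}^nD(\ell_{A_i'},\ell_{B_i'})\le L+2nh.$$
By Lemmas \ref{approx} and \ref{real}, each of $D(\ell_0,\ell_{B_0'})$ and $D(\ell_1,\ell_{B_n'})$ is at most $2s+5h$. Let $h\to0$ and then $s\to0$, to get $D(\ell_0,\ell_1)\le L$. The last assertion follows from $d_1\le\Dm$.
\end{proof}

\begin{cor}\label{same}
If $D$ is stable, and $D\ge\Dm$ or $D\ge d_E$, then $\widehat D=\Dh$.
\end{cor}

\begin{proof}
The argument for (i) shows that $\widehat D$ is stable, so $\widehat D\le\Dh$. Conversely, (ii) applies to every $D$-continuous path and to the stable distance $\Dh$. Since $d_1\le D$, we obtain $\Dh\le\widehat D$.
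\end{proof}

\begin{oss}
Applying (ii) to subpaths shows that the $\Dm$-length of a continuous path equals its $d_1$-length. Thus lines of slope one suffice to measure length. They play a similar role for the coherent matching distance \cite{CEF}.
\end{oss}

\section{An example}\label{Ex}

One could hope to reach $\Dh$ by changing the foliation, as suggested by the question in \cite{CFL}. Consider all continuous curves $\gamma:\R\to\R^k$ with $\gamma(t)-\gamma(s)\succeq t-s$ for $s\le t$. Let $\Dc$ be the supremum, over these curves, of $d_{match}$ between the restrictions $(s,t)\mapsto\ell(\gamma(s),\gamma(t))$; compare \cite{SCM}.

The restriction of $\ell_\varphi$ is the size function of $\max_i\gamma_i^{-1}\circ\varphi_i$, and each $\gamma_i^{-1}$ is $1$-Lipschitz. So $\Dc$ is stable. Clearly $\Dm\le\Dc$. Also $d_E\le\Dc$, as one sees from the curve that is straight between $x$ and $y$ and has slope one elsewhere. By Corollary \ref{same}, $\Dc$ induces the length distance $\Dh$. The next result limits the gap between these distances.

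\begin{prop}\label{upper}
If $M,N$ are non-zero modules of sets, finite over a set $\Gamma$ of $n$ numbers, then $\Dh(\ell_M,\ell_N)\le2n\,d_E(M,N)$.
\end{prop}

\begin{proof}
Let $\eps>d_E(M,N)$, and cut $\Gamma$ into clusters at the gaps longer than $2\eps$. In $G_M$ and $G_N$, replace each coordinate of each grade by the midpoint of its cluster. This changes the gradings by at most $n\eps$. The two new size functions take at $(x,y)$ the values $\rho_M(x',y')$ and $\rho_N(x',y')$, for a common pair $x'\prec y'$ whose coordinates are farther than $\eps$ from $\Gamma$. Now $\rho_M(x',y')=\rho_M(x'-\eps,y'+\eps)\le\rho_N(x',y')$, and symmetrically. So the new size functions coincide, and stability gives the bound.
\end{proof}

\begin{theorem}\label{gap}
Let $k=2$.
\begin{itemize}
\item[(i)] For every integer $\Lambda\ge1$ there are two measuring functions on a finite graph, with modules finite over a set of $n=O(\Lambda)$ numbers, for which
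$$\Dm\le\Dc\le1,\qquad d_E\le1,\qquad\Dh=d=\Lambda.$$
\item[(ii)] For every fixed $\eps\in(0,1)$, it is NP-hard to approximate $\Dh$ within a factor $n^{1-\eps}$, for graded graphs whose grades have integer coordinates taking $n$ values.
\end{itemize}
\end{theorem}

For comparison, $d_I$ is NP-hard to approximate within any factor less than $3$ \cite{BBK}. The proof of Theorem \ref{gap} encodes a set system in a size function.

Let $V=\{1,\dots,\nu\}$. Let $T_1,\dots,T_r$ be subsets of $V$, called \emph{frames}, such that no two elements belong to exactly the same frames. Put $K=40\Lambda$. A \emph{height} is a function $f:V\to[0,K/10]$, and its \emph{list} on a set is the sequence of its values there, in non-decreasing order.

Let $Q_i=K(i,-i)+[0,K)^2$, with centre $c_i$, and let $\omega=K(\nu+r+10)$. Define
$$U=\bigcup_{i=0}^{\nu+1}\{x\succeq K(i,1-i)\},\qquad W=\bigcup_{j=0}^r\{y\prec K(j+1,-j)+\omega\}.$$
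The squares $Q_0,\dots,Q_\nu$ sit in the steps just below $U$, and $Q_1+\omega,\dots,Q_r+\omega$ sit in the steps just above $W$. Set
$$I_f(x)=\begin{cases}V&x\in U,\\ \{v\}&x\in Q_v,\ v\in V,\\ \{v:c_0+f(v)\preceq x\}&x\in Q_0,\\ \emptyset&\text{otherwise,}\end{cases}\qquad
A(y)=\begin{cases}V&y\in W,\\ T_j&y\in Q_j+\omega,\\ \emptyset&\text{otherwise,}\end{cases}$$
where $1\le j\le r$. Then $I_f$ increases and $A$ decreases. With $o=-K(\nu+3)$, let $M_f(x)=\{*\}\cup(I_f(x)\cap A(x))$ for $x\succeq o$, and $M_f(x)=\emptyset$ otherwise. The structure maps fix $*$, and send $v$ to itself while it stays in $A$, and to $*$ afterwards. This is a finite module, and
$$\rho_{M_f}(x,y)=1+|I_f(x)\cap A(y)|\qquad(o\preceq x\preceq y).$$
So its size function $\ell_f$ depends only on the lists of $f$ on $V$ and on the frames. Moreover, $M_f$ and $M_g$ are $\|f-g\|$-interleaved.

\begin{lemma}\label{rigid}
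To every bounded module of sets $N$ with $d_E(N,M_f)<K/10$ one can assign a function $f_N:V\to\R$ as follows. If $N=M_g$, then $f_N=g$. If $N,N'$ are two such modules and $d_E(N,N')<K/10$, then on each frame the lists of $f_N$ and $f_{N'}$ differ entrywise by at most $d_E(N,N')$.
\end{lemma}

\begin{proof}
Put $z=K(\nu+2)$ and $z'=z+K$. Let $x$ be one of the points $o+K$, $c_v$, $c_0\pm K/4$, $z$. Let $y$ be $z'$ or $c_j+\omega+\sigma$, with $0\le\sigma\le K/10$. Shifting $x$ and $y$ by $\pm K/10$ does not change $\rho_{M_f}(x,y)$. Hence $\rho_N(x,y)=\rho_{M_f}(x,y)$ at these pairs.

For $x\preceq z$, let $E(x)$ be the image of $N(x)$ in $N(z')$. Then $E(z)$ has $\nu+1$ elements, $E(o+K)$ has a single element $*$, and $E(c_v)=\{*,e_v\}$ with $e_v\ne*$. At $y=c_j+\omega+\sigma$, the value of $\rho_N(c_v,y)$ shows that $e_v$ and $*$ have different images in $N(y)$ exactly when $v\in T_j$. So the $e_v$ are distinct, and $E(z)=\{*,e_1,\dots,e_\nu\}$. Since $\rho_N(z,y)=1+|T_j|$, the $e_v$ with $v\in T_j$ have distinct images in $N(y)$.

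We also have $E(c_0-K/4)=\{*\}$ and $E(c_0+K/4)=E(z)$. Define $f_N(v)$ as the infimum of the $\tau\in[-K/4,K/4]$ with $e_v\in E(c_0+\tau)$. For $N=M_g$ this is $g(v)$. For all but finitely many $\tau\in[-K/4,K/2]$,
$$\rho_N(c_0+\tau,c_j+\omega+\sigma)=1+|\{v\in T_j:f_N(v)\le\tau\}|.$$
If $d_E(N,N')<\eps\le K/10$, then $\rho_N(c_0+\tau,c_j+\omega+\eps)\le\rho_{N'}(c_0+\tau+\eps,c_j+\omega)$, and symmetrically. This gives the bound on the lists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
We use positive one-in-three satisfiability, which is NP-complete \cite[problem LO4]{GJ}. An instance is a non-empty family of triples of variables, and a solution is a set of variables that meets each triple exactly once. We assume that every variable occurs in some triple.

\emph{The construction.} The set $V$ contains elements $v_i^e$, for $0\le i\le\Lambda$ and $e\in\{0,1\}$. For each $(i,e)$ with $i\ge1$, it also contains a \emph{block} made of two elements $u,w$ and of two elements $\xi_a,\bar\xi_a$ for each variable $a$. The frames are the set $Z$ of all the $v_i^e$, the two singletons $\{v_0^e\}$, and, for each block,
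$$T_i^e=\{v_{i-1}^e,v_i^e,u,w\},\qquad\{\xi_a,\bar\xi_a\},\qquad\{\xi_a,\xi_b,\xi_c,u\},$$
where $a$ ranges over the variables and $\{a,b,c\}$ over the triples. No two elements belong to exactly the same frames.

Let $f(v_i^e)=i$ if $i+e$ is odd, and $f(v_i^e)=0$ otherwise. Let $g(v_i^e)=f(v_i^{1-e})$. On $\{v_{i-1}^e,v_i^e\}$, the values of $f$ are $0,\lambda$ and those of $g$ are $0,\mu$, where $\{\lambda,\mu\}=\{i-1,i\}$. Changing $e$ exchanges $\lambda$ and $\mu$. In the block $(i,e)$, let both $f$ and $g$ equal $\lambda$ on $u$ and the $\bar\xi_a$, and $4\Lambda$ on $w$ and the $\xi_a$.

Then $\|f-g\|=\Lambda$. The lists of $f$ and $g$ agree on $V$ and on every frame except the $T_i^e$, where the values are $0,\lambda,\lambda,4\Lambda$ and $0,\mu,\lambda,4\Lambda$ respectively. For an instance of size $\sigma$, both modules are finite over a set of $n=O(\Lambda\sigma)$ integers.

\emph{We always have $\Dc(\ell_f,\ell_g)\le1$.} Points in distinct squares are incomparable. So a curve $\gamma$ meets at most one $Q_i$ and at most one $Q_j+\omega$. If it misses $Q_0$, the two restrictions coincide.

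Otherwise, $v$ enters $I_f$ when $\gamma$ first lies in $U$ or above $c_0+f(v)$. This time is a $1$-Lipschitz function of $f(v)$, and the same function applies to $g$. The time at which $v$ leaves $A$ depends only on whether $v\in T_j$, where $Q_j+\omega$ is the square met by $\gamma$; if there is none, it is independent of $v$. By the comparison of lists above, for each frame there is a permutation $\pi$ of $V$ that preserves it and satisfies $\|f-g\circ\pi\|\le1$. This permutation matches the two diagrams at cost at most $1$.

\emph{If there is a solution, then $\Dh(\ell_f,\ell_g)\le1$.} In each block, exchange the values of $f$ at $u$ and $w$, and also at $\xi_a$ and $\bar\xi_a$ for $a$ in the solution. The resulting height $f'$ has the same lists as $f$ on $V$ and on all frames. Next, in each block, change the value at $w$ from $\lambda$ to $\mu$, obtaining $f''$. The lists of $f''$ on the frames are those of $g$. So is its list on $V$, because the changes in the blocks $(i,0)$ and $(i,1)$ compensate each other. Hence $\ell_f=\ell_{f'}$, $\ell_{f''}=\ell_g$ and $\|f'-f''\|=1$. Lemma \ref{real} and Theorem \ref{main} give the claim.

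\emph{If there is no solution, then $\Dh(\ell_f,\ell_g)\ge\Lambda$.} Suppose that a path $(\ell_t)_{t\in[0,L]}$, parameterized by $\Dm$-length, joins $\ell_f$ to $\ell_g$ with $L<\Lambda$. As $d_E$ is stable, Theorem \ref{main} gives $d_E(\ell_t,\ell_{t'})\le|t-t'|$. By Lemma \ref{rigid}, there are functions $f_t$ with $f_0=f$ and $f_L=g$, whose lists on frames have $1$-Lipschitz entries.

Call an element \emph{low} at time $t$ if its value is less than $2\Lambda$. The initial entries are at most $\Lambda$ or equal to $4\Lambda$, so the number of low elements in each frame is constant. In particular, all of $Z$ is low, and each frame $\{\xi_a,\xi_b,\xi_c,u\}$ has exactly one low element. That element is $u$, since otherwise the low $\xi_a$ of the block would give a solution. So $f_t(u)$ is the first entry of a list, and is continuous in $t$.

The three low elements of $T_i^e$ are therefore $v_{i-1}^e$, $v_i^e$ and $u$. Their sum is continuous in $t$, and so is $f_t(v_0^e)$. By induction on $i$, every $f_t(v_i^e)$ is continuous. A continuous function that agrees at each time with one of finitely many $1$-Lipschitz functions is itself $1$-Lipschitz. Hence $\Lambda=|f(v_\Lambda^0)-g(v_\Lambda^0)|\le L$, a contradiction.

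\emph{Conclusion.} For (i), use the four triples of a set of four variables, which have no solution. Lemma \ref{real} realizes $M_f$ and $M_g$ on one graph with $d\le\Lambda$, while $d\ge\Dh\ge\Lambda$. For (ii), take $\Lambda=\sigma^{\lceil2/\eps\rceil}$. The graphs $G_{M_f}$ and $G_{M_g}$ can be built in polynomial time, and $n^{1-\eps}<\Lambda$ for large $\sigma$. So an approximation within this factor decides the instance.
\end{proof}

\begin{oss}
Theorem \ref{main} concerns distances. It says nothing about lower bounds for $d$ that violate the triangle inequality. The hardness result does apply to them: when the instance has a solution, $\ell_f$ and $\ell_g$ are the size functions of two pairs with $d\le1$. Hence, unless $\mathrm P=\mathrm{NP}$, no lower bound for $d$ that depends only on the size functions, and is computable in polynomial time, is always at least $\Dh/n^{1-\eps}$.
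\end{oss}

\section{Links between the matching distance and the interleaving distance}\label{Links}

We now consider modules of vector spaces over an arbitrary field. The finite modules are the finitely presented ones. The bounded ones include the sublevel set homology, in any degree, of every continuous map from a compact polyhedron to $\R^k$. By the \emph{rank invariant} of $M$ we mean the restriction of $\rho_M$ to the pairs $x\prec y$.

\begin{theorem}\label{modules}
\begin{itemize}
\item[(i)] On the rank invariants of bounded modules, the length distance induced by $\Dm$ is the largest distance $D$ such that $D(\rho_M,\rho_N)\le d_I(M,N)$ for all $M,N$.
\item[(ii)] Every $d_I$-continuous path of bounded modules has the same length for $d_1$, $\Dm$, $d_E$ and $d_I$. The infimum of the $\Dm$-lengths of such paths from $M$ to $N$ is $d_I(M,N)$. The same holds within the class of finitely presented modules.
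\end{itemize}
\end{theorem}

\begin{proof}
We recall the standard interpolation; see \cite{CdSGO} and \cite[Proposition 3.1]{AlN}. Given an $\eps$-interleaving and $0\le t\le\eps$, let $M_t(x)$ be the image of
$$M(x-t)\oplus N(x-\eps+t)\longrightarrow M(x+t)\oplus N(x+\eps-t),$$
whose four entries are induced by the structure maps and the interleaving. Then $M_0\cong M$, $M_\eps\cong N$, and $M_t,M_u$ are $|t-u|$-interleaved. The formula shows that $M_t$ is bounded, or finite, when $M$ and $N$ are. Since $\Dm\le d_I$, the length distance in (i) and the infimum in (ii) are both at most $d_I$.

Let $D$ be as in (i). Given a $\Dm$-continuous path of rank invariants, of length $L$, choose a bounded module for each of them. Lemma \ref{cont} and Proposition \ref{chain} show that the $D$-distance between the endpoints is at most $L+4s$ for every $s>0$. This proves (i).

For a $d_I$-continuous path, the chain in Proposition \ref{chain} has $A_i\cong B_{i-1}$. So the $d_I$-distance between the endpoints is at most the $d_1$-length. Applying this to subpaths shows that the $d_I$-length is at most the $d_1$-length. Since $\Dm$ and $d_E$ lie between $d_1$ and $d_I$, (ii) follows.
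\end{proof}

Part (ii) turns the bi-Lipschitz equivalence of intrinsic distances in \cite{Vi} into an equality, and does not require finite presentability. The two parts differ only in the paths allowed. In (i), a path may pass at no cost from a module to another one with the same rank invariant.

\section{Conclusions and future work}\label{Concl}

The optimality of the $1$-dimensional matching distance extends to every dimension, provided that one passes to the induced length distance. This step cannot be avoided by using curved foliations, and unless $\mathrm P=\mathrm{NP}$ no efficient method can approximate its outcome within a constant factor. We leave two problems open.
\begin{itemize}
\item \textbf{Computability.} We do not know whether $\Dh$ can be computed to arbitrary precision for finite data. Our proof gives no bound, in terms of the endpoints alone, on the complexity of the intermediate modules in an almost optimal chain.
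\item \textbf{Special classes of shapes.} The example in Section \ref{Ex} is highly structured. It would be useful to identify natural classes of size pairs on which $\Dm$ or $\Dc$ is within a constant factor of $\Dh$.
\end{itemize}

\end{document}
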